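\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\BIM}{\mathsf{BIM}}
\newcommand{\FT}{\mathbf{FT}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Bin}{\mathit{Bin}}
\newcommand{\Safe}{\mathit{Safe}}
\newcommand{\Br}{\mathit{Bar}}
\newcommand{\lh}{\mathit{length}}
\newcommand{\sq}[1]{\langle #1\rangle}
\newcommand{\plays}{(\omega\times 2)^\omega}

\begin{document}
\title{The Intuitionistic Determinacy Theorem, by backwards induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
W.~Veldman proved, in the weak formal theory $\BIM$, that Brouwer's \textit{Fan Theorem} is equivalent to the \textit{Intuitionistic Determinacy Theorem}: every continuous anti-strategy for player $I$ translates into a strategy. We give a short and direct proof of this equivalence, in the same theory. Changing the order of the quantifiers in Veldman's notion of a \textit{safe conjecture} enables player $I$ to extend her conjecture at every move. The construction of the strategy then rests on one finite backwards induction, and the Fan Theorem serves only to provide a modulus of uniform continuity. The determinacy of open games, an ingredient of Veldman's proof, becomes a corollary.
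\end{abstract}

\maketitle

\section{Introduction}

\subsection{The theorem}
Two players build an infinite sequence $\gamma$, moving in turn. Player $I$ begins and chooses natural numbers. Player $II$ chooses from $\{0,1\}$, so his strategies are the elements of Cantor space $\C$. An \textit{anti-strategy for player $I$} is a continuous function $\varphi$ that assigns to each $\tau$ in $\C$ a play $\varphi|\tau$ in which player $II$ follows $\tau$. We say that $\varphi$ \textit{translates into the strategy $\sigma$} for player $I$ if
\[\forall\gamma\in\plays[\gamma\in_I\sigma\rightarrow\exists\tau\in\C[\gamma=\varphi|\tau]].\]
Whatever player $I$ achieves with $\varphi$, knowing the strategy of her opponent, she then achieves with $\sigma$, seeing only his moves.

The \textit{Intuitionistic Determinacy Theorem} states that every anti-strategy translates into a strategy. Veldman \cite[Theorem 9.10]{V} proved it equivalent, in $\BIM$, to the Fan Theorem $\FT$. Our aim is a simpler proof of both directions.

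\subsection{Safe conjectures}
Constructively, it is not enough to keep the play in the closure of the range of $\varphi$: one has to produce $\tau$. In \cite{V}, player $I$ therefore maintains a \textit{conjecture} $t$, a finite initial part of $\tau$. The conjecture is called safe at the position $c$ if, for every way of prescribing the values of $\tau$ at $c$ and its extensions, the other values can be chosen so that $\tau$ extends $t$ and $\varphi|\tau$ passes through $c$.

The difficulty there is to make the conjecture grow. Each new digit is obtained by winning an auxiliary open game. This uses the determinacy of such games \cite[Theorem 9.9]{V}, which is derived from $\FT$ by way of finite games and the simulation of one game by another. A further application of $\FT$ bounds the duration of the auxiliary game, and the local strategies are then joined together. The converse passes through two other equivalents of $\FT$.

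We use the same quantifiers, but \textit{in the order in which the values of $\tau$ are listed}, instead of putting all the universal ones first. A safe conjecture can then be prolonged on the spot, to any length. No auxiliary open games have to be won, and only the existence of a safe next move needs an argument, see Lemma \ref{L:safe}(iii).

\subsection{Earlier work}
The theorem and the idea of building $\tau$ from safe conjectures are Veldman's. According to \cite{V}, earlier versions are in \cite[Chapter 16]{V81} and \cite{V09}; we have not seen these two texts, and our comparisons are with \cite{V}. The subject is also discussed in \cite[Section 14]{V21}.

Backwards induction in a finite game is of course classical. Regarding the digits of a sequence as the moves of a sequential game is familiar from the work of Escard\'o and Oliva \cite{EO}, and letting a player supply a witness during the play recalls the unfolded games of \cite[Section 21]{K}. Our proof of the converse merges two devices from \cite{V}: reading the answers of player $II$ as a path in $\C$, from Lemma 5.3(ii), and coding a number by postponing moves, from Subsection 9.4. The new element is the notion of safety in Subsection \ref{SS:safe} and its use. None of the results of these works is assumed.

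\subsection{The contents of the paper}
Section \ref{S:BIM} describes $\BIM$ and $\FT$. In Section \ref{S:forward} we translate an anti-strategy into a strategy. In Section \ref{S:converse} we recover $\FT$. Section \ref{S:main} states the equivalence and its corollaries. Notation, which follows \cite{V}, is collected in Section \ref{S:notation}.

\section{The formal system $\BIM$}\label{S:BIM}

\subsection{The basic axioms}
$\BIM$, from \cite{V14} and \cite[Section 2]{V}, is an intuitionistic theory of natural numbers and infinite sequences of natural numbers. It has extensionality and full induction, and its sequences are closed under composition, pairing, primitive recursion and unbounded search.

We call a relation \textit{decidable} if it has a characteristic function. Unbounded search gives the only form of choice we use: if $R$ is decidable and $\forall n\exists m[R(n,m)]$, then the function $n\mapsto\mu m[R(n,m)]$ exists.

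\subsection{The Fan Theorem, $\FT$}
This is the statement
\[\forall\alpha[\Br_\C(D_\alpha)\rightarrow\exists n[\Br_\C(D_{\overline\alpha n})]].\]
A \textit{modulus} for a continuous function $\varphi:\C\rightarrow\omega^\omega$ is a sequence $\nu$ such that
\[\forall l\,\forall t\in\Bin[\lh(t)\ge\nu(l)\rightarrow\lh(\varphi|t)\ge l].\]

\begin{lemma}\label{L:modulus}
$\BIM+\FT$ proves: every continuous $\varphi:\C\rightarrow\omega^\omega$ has a modulus.
\end{lemma}

\begin{proof}
For each $l$, the set $\{t\in\Bin\mid\lh(\varphi|t)\ge l\}$ is a decidable bar in $\C$, closed under binary extension. By $\FT$, it contains $\Bin_m$ for some $m$. This is a decidable condition on $l,m$. Let $\nu(l)$ be the least such $m$.
\end{proof}

\section{From an anti-strategy to a strategy}\label{S:forward}

In this Section we argue in $\BIM$, without $\FT$. Let $\varphi$ be an anti-strategy and let $\nu$ be a modulus for $\varphi$.

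\subsection{Safety}\label{SS:safe}
Positions are coded by numbers, and $\tau(k)$ is the answer of $\tau$ at the position $k$. So a conjecture $t$ in $\Bin$ lists the answers at the positions $k<\lh(t)$, and the next answer to be listed is the one at the position $\lh(t)$. The formula $c\sqsubseteq\lh(t)$ says that this position is $c$ or an extension of $c$.

For every finite sequence $c$ and every $t$ in $\Bin$ we define $\Safe(c,t)$, by backwards recursion on $\lh(t)$. If $\lh(t)\ge\nu(\lh(c))$, then
\begin{equation}\label{E:leaf}
\Safe(c,t)\leftrightarrow c\sqsubseteq\varphi|t.
\end{equation}
For shorter $t$,
\begin{equation}\label{E:node}
\Safe(c,t)\leftrightarrow
\begin{cases}
\Safe(c,t\ast\sq0)\;\wedge\;\Safe(c,t\ast\sq1)&\text{if }c\sqsubseteq\lh(t),\\
\Safe(c,t\ast\sq0)\;\vee\;\Safe(c,t\ast\sq1)&\text{if not.}
\end{cases}
\end{equation}
The recursion runs through a finite tree and is primitive recursive in $\varphi,\nu$, so $\Safe$ is decidable. Note that \eqref{E:node} holds for \textit{all} $t$ in $\Bin$: if $\lh(t)\ge\nu(\lh(c))$, each of $\Safe(c,t)$, $\Safe(c,t\ast\sq0)$, $\Safe(c,t\ast\sq1)$ is equivalent to $c\sqsubseteq\varphi|t$. Note also that $\Safe(\sq{\;},t)$ holds for all $t$ in $\Bin$.

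As an illustration, suppose $\varphi|\tau$ opens with $0$ if $\tau(\sq0)=\tau(\sq1)$, and with $1$ if not. The code $\sq0$ is smaller than the code $\sq1$. So $\Safe(\sq0,\sq{\;})$ is the true statement $\forall x<2\,\exists y<2[x=y]$, and $\Safe(\sq1,\sq{\;})$ is the false statement $\exists x<2\,\forall y<2[x\neq y]$. Player $I$ should open with $0$, and so hear the answer at $\sq0$ before she has to guess the one at $\sq1$.

\begin{lemma}\label{L:safe}
Assume $\Safe(c,t)$. Then:
\begin{enumerate}[\upshape (i)]
\item $\forall k\ge\lh(t)\,\exists u\in\Bin_k[t\sqsubseteq u\;\wedge\;\Safe(c,u)]$.
\item $\exists\tau\in\C[t\sqsubset\tau\;\wedge\;c\sqsubset\varphi|\tau]$.
\item $\exists n[\Safe(c\ast\sq n,t)]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) In both cases of \eqref{E:node}, there is $i<2$ such that $\Safe(c,t\ast\sq i)$. Use induction on $k$.

\smallskip
(ii) Take $u$ as in (i), of length at least $\nu(\lh(c))$. By \eqref{E:leaf}, $\tau:=u\ast\underline0$ will do.

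\smallskip
(iii) Define $l:=\lh(c)$ and $m:=\max(\nu(l),\nu(l+1))$. If $\lh(t)\ge m$, then $\varphi|t$ properly extends $c$, and we take $n:=(\varphi|t)(l)$. For shorter $t$ we use backwards induction on $k:=\lh(t)$.

Find $i<2$ such that $\Safe(c,t\ast\sq i)$. By the induction hypothesis, find $n$ such that $\Safe(c\ast\sq n,t\ast\sq i)$.

\textit{Case (a)}. Not $c\ast\sq n\sqsubseteq k$. Then $\Safe(c\ast\sq n,t)$, by the second line of \eqref{E:node}.

\textit{Case (b)}. $c\ast\sq n\sqsubseteq k$. Then $c\sqsubseteq k$, so also $\Safe(c,t\ast\sq{1-i})$. By the induction hypothesis, find $p$ such that $\Safe(c\ast\sq p,t\ast\sq{1-i})$. If $p=n$, the first line of \eqref{E:node} gives $\Safe(c\ast\sq n,t)$. If $p\neq n$, then not $c\ast\sq p\sqsubseteq k$, and the second line gives $\Safe(c\ast\sq p,t)$.
\end{proof}

\subsection{The strategy}
At the position $c$, player $I$ will hold a safe conjecture of length exactly $c$. Its next digit is then the answer at $c$ itself.

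\begin{lemma}\label{L:step}
Assume $t\in\Bin_c$ and $\Safe(c,t)$ and $i<2$. There exist $n,u$ such that
\[u\in\Bin_{c\ast\sq n}\;\wedge\;t\ast\sq i\sqsubseteq u\;\wedge\;\Safe(c\ast\sq n,u),\]
and, if $\lh(c)$ is odd, $n=i$.
\end{lemma}

\begin{proof}
As $\lh(t)=c$, the first line of \eqref{E:node} gives $\Safe(c,t\ast\sq i)$. Lemma \ref{L:safe}(iii) gives $n$ such that $\Safe(c\ast\sq n,t\ast\sq i)$. As $c\ast\sq n\ge c+1$, Lemma \ref{L:safe}(i) gives $u$. By Lemma \ref{L:safe}(ii), there is $\tau$ in $\C$ such that $u\sqsubset\tau$ and $c\ast\sq n\sqsubset\varphi|\tau$. If $\lh(c)$ is odd, then $n=\tau(c)=i$, because $\varphi|\tau\in_{II}\tau$.
\end{proof}

\begin{theorem}\label{T:forward}
$\BIM$ proves: every anti-strategy that has a modulus translates into a strategy.
\end{theorem}

\begin{proof}
The conditions in Lemma \ref{L:step} are decidable. So a search yields functions $N,U$ such that $n=N(c,t,i)$ and $u=U(c,t,i)$ satisfy its conclusion whenever $c,t,i$ satisfy its assumptions; elsewhere let both be $0$. Define $\lambda$ and $\sigma$ by $\lambda(\sq{\;}):=\sq{\;}$ and
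\[
\lambda(c\ast\sq n):=\begin{cases}U(c,\lambda(c),0)&\text{if $\lh(c)$ is even,}\\ U(c,\lambda(c),n)&\text{if $\lh(c)$ is odd,}\end{cases}
\qquad \sigma(c):=N(c,\lambda(c),0).
\]

Let $\gamma$ in $\plays$ be given such that $\gamma\in_I\sigma$, and write $t_k:=\lambda(\overline\gamma k)$. We claim that, for each $k$,
\[t_k\in\Bin_{\overline\gamma k}\;\wedge\;\Safe(\overline\gamma k,t_k).\]
This is clear for $k=0$. Assume it for $k$. Put $i:=0$ if $k$ is even, and $i:=\gamma(k)$ if $k$ is odd. Then $t_{k+1}=U(\overline\gamma k,t_k,i)$. Also $\gamma(k)=N(\overline\gamma k,t_k,i)$: for even $k$ because $\gamma\in_I\sigma$, and for odd $k$ by the last clause of Lemma \ref{L:step}. That Lemma now gives the claim for $k+1$, and also $t_k\sqsubset t_{k+1}$.

Let $\tau$ be the element of $\C$ that extends every $t_k$. Given $l$, put $k:=\max(l,\nu(l))$. By Lemma \ref{L:safe}(ii), find $\rho$ in $\C$ such that $t_k\sqsubset\rho$ and $\overline\gamma k\sqsubset\varphi|\rho$. As $\tau$ and $\rho$ both extend $t_k$, and $\lh(t_k)\ge\nu(l)$, we have $\overline{(\varphi|\tau)}l=\overline{(\varphi|\rho)}l=\overline\gamma l$. Conclude: $\varphi|\tau=\gamma$.
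\end{proof}

\section{Recovering the Fan Theorem}\label{S:converse}

\begin{lemma}\label{L:converse}
$\BIM$ proves: if $\Br_\C(D_\alpha)$, there is an anti-strategy $\varphi:\C\rightarrow\C$ such that, if $\varphi$ translates into a strategy, then $\exists n[\Br_\C(D_{\overline\alpha n})]$.
\end{lemma}

\begin{proof}
For $s$ in $\Bin$, let $B(s,n)$ say that every element of $\C$ extending $s$ has an initial part in the finite set $D_{\overline\alpha n}$. This relation is decidable, it persists when $n$ increases, and $B(s\ast\sq0,n)\wedge B(s\ast\sq1,n)$ implies $B(s,n)$.

Let $\tau$ in $\C$ be given. For each number $s$, let $\pi_{\tau,s}$ be the play in which player $II$ follows $\tau$, while player $I$ plays $1$ at the place $2s$ and $0$ at all other even places. Let $r_\tau(s):=\pi_{\tau,s}(2s+1)$ be the reply to this $1$. Define $\delta$ in $\C$ by $\delta(j):=r_\tau(\overline\delta j)$.

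Some $\overline\delta j$ belongs to $D_\alpha$, so $B(\overline\delta(n+1),n)$ holds for all sufficiently large $n$. Let $n_\tau$ be the least $n$ for which it holds. Take the least $j$ such that $B(\overline\delta(j+1),n_\tau)$, and define $s_\tau:=\overline\delta j$. By the choice of $j$,
\begin{equation}\label{E:conv}
B(s_\tau\ast\sq{r_\tau(s_\tau)},n_\tau)\quad\text{and}\quad B(s_\tau,n_\tau)\rightarrow s_\tau=\sq{\;}.
\end{equation}
Define $\varphi|\tau:=\pi_{\tau,s_\tau}$. Each value of $\varphi|\tau$ is computed, using $\alpha$, from finitely many values of $\tau$. So $\varphi:\C\rightarrow\C$ is an anti-strategy.

Assume $\varphi$ translates into $\sigma$. Let $\gamma_0$ be the play in which player $I$ follows $\sigma$ and player $II$ always plays $0$. Find $\tau_0$ such that $\gamma_0=\varphi|\tau_0$ and put $s:=s_{\tau_0}$. Let $\gamma_1$ be the play in which player $I$ follows $\sigma$ and player $II$ plays $1$ at the place $2s+1$ and $0$ elsewhere. Find $\tau_1$ such that $\gamma_1=\varphi|\tau_1$. As $\gamma_1(2s)=\gamma_0(2s)=1$, also $s_{\tau_1}=s$. Therefore, for both $i<2$, $r_{\tau_i}(s)=\gamma_i(2s+1)=i$.

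Put $n:=\max(n_{\tau_0},n_{\tau_1})$. The first half of \eqref{E:conv} gives $B(s\ast\sq0,n)$ and $B(s\ast\sq1,n)$, hence $B(s,n)$. As $n$ is one of $n_{\tau_0},n_{\tau_1}$, the second half gives $s=\sq{\;}$. Conclude: $B(\sq{\;},n)$, that is, $\Br_\C(D_{\overline\alpha n})$.
\end{proof}

\section{The Intuitionistic Determinacy Theorem}\label{S:main}

\subsection{The equivalence}

\begin{theorem}[Veldman]\label{T:main}
Over $\BIM$, these three statements are equivalent:
\begin{enumerate}[\upshape (i)]
\item $\FT$.
\item Every anti-strategy $\varphi:\C\rightarrow\plays$ translates into a strategy.
\item Every anti-strategy $\varphi:\C\rightarrow\C$ translates into a strategy.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) $\Rightarrow$ (ii) by Lemma \ref{L:modulus} and Theorem \ref{T:forward}. (iii) is a special case of (ii). (iii) $\Rightarrow$ (i) by Lemma \ref{L:converse}.
\end{proof}

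In (iii) the strategy may be taken in $\C$. Indeed, all plays following $\sigma$ lie in $\C$, so $c\mapsto\min(\sigma(c),1)$ has the same plays as $\sigma$.

\subsection{Consequences}
A set $\mathcal X\subseteq\plays$ is \textit{weakly $I$-determinate} if, whenever some anti-strategy has all its values in $\mathcal X$, some strategy for player $I$ has all its plays in $\mathcal X$.

\begin{corollary}\label{C:weak}
$\BIM+\FT$ proves the scheme: every subset of $\plays$, and in particular every subset of $\C$, is weakly $I$-determinate. Conversely, the scheme for subsets of $\C$ implies $\FT$ in $\BIM$.
\end{corollary}

\begin{proof}
The first part is immediate from Theorem \ref{T:main}(ii). For the second, apply the scheme to the range of an anti-strategy $\varphi:\C\rightarrow\C$ and obtain Theorem \ref{T:main}(iii).
\end{proof}

\begin{corollary}[Open games]
$\BIM+\FT$ proves, for each $\alpha$:
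\[\forall\tau\in\C\,\exists\gamma[\gamma\in_{II}\tau\wedge\gamma\in\mathcal G_\alpha]\rightarrow\exists\sigma\forall\gamma\in\plays[\gamma\in_I\sigma\rightarrow\gamma\in\mathcal G_\alpha].\]
\end{corollary}

\begin{proof}
Given $\tau$, search for the least $c$ in $D_\alpha$ in which player $II$ has followed $\tau$. Let $\varphi|\tau$ be the continuation of $c$ in which player $I$ plays $0$ and player $II$ follows $\tau$. This is an anti-strategy with values in $\mathcal G_\alpha$. Apply Corollary \ref{C:weak}.
\end{proof}

Finally, \textit{Kleene's Alternative}, the strong negation of $\FT$, asserts that some $D_\alpha$ is a bar in $\C$ while no $D_{\overline\alpha n}$ is. For such an $\alpha$, Lemma \ref{L:converse} provides an anti-strategy that translates into no strategy. This recovers the observation that closes \cite[Section 9]{V}.

\section{Notation and conventions}\label{S:notation}

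\subsection{Sequences}
Finite sequences are identified with their codes:
\[\sq{\;}:=0,\qquad\sq{m_0,\ldots,m_{k-1}}:=p_{k-1}\cdot\prod_{i<k}p_i^{m_i}-1\quad(k>0),\]
where $p_0,p_1,\ldots$ are the primes. Every number codes exactly one sequence, and $c<c\ast\sq n$, where $\ast$ is concatenation. Hence $\lh(c)\le c$.

We write $\overline\gamma n:=\sq{\gamma(0),\ldots,\gamma(n-1)}$. The formulas $a\sqsubseteq b$, $a\sqsubset b$ and $a\sqsubset\gamma$ say that $a$ is an initial part of $b$, a proper initial part of $b$, and an initial part of $\gamma$. The set of finite binary sequences is $\Bin$, and $\Bin_k$ consists of those of length $k$. The set of infinite binary sequences is $\C$, and $\underline0$ is the zero sequence.

\subsection{Bars and open sets}
$D_\alpha:=\{s\mid\alpha(s)\neq0\}$ and $D_{\overline\alpha n}:=\{s<n\mid\alpha(s)\neq0\}$. The formula $\Br_\C(D)$ stands for $\forall\gamma\in\C\exists n[\overline\gamma n\in D]$, and $\mathcal G_\alpha:=\{\gamma\mid\exists n[\overline\gamma n\in D_\alpha]\}$.

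\subsection{Continuous functions}
A continuous $\varphi:\C\rightarrow\omega^\omega$ is given by a code from which one computes, for each $t$ in $\Bin$, a finite sequence $\varphi|t$. If $t\sqsubseteq u$, then $\varphi|t\sqsubseteq\varphi|u$, and $\forall\tau\in\C\,\forall l\,\exists n[\lh(\varphi|\overline\tau n)\ge l]$. The value $\varphi|\tau$ is the infinite sequence extending every $\varphi|\overline\tau n$.

An algorithm that computes each output value from finitely many values of $\tau$ yields such a code: let $\varphi|t$ be the initial part of the output that is obtained within $\lh(t)$ steps from the values listed in $t$.

\subsection{Games}
The set of plays is $\plays:=\{\gamma\mid\forall k[\gamma(2k+1)<2]\}$. A strategy for player $I$ is any $\sigma$ in $\omega^\omega$, and a strategy for player $II$ is any $\tau$ in $\C$. That a play follows a strategy is expressed by
\[\gamma\in_I\sigma\leftrightarrow\forall k[\gamma(2k)=\sigma(\overline\gamma(2k))],\qquad
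\gamma\in_{II}\tau\leftrightarrow\forall k[\gamma(2k+1)=\tau(\overline\gamma(2k+1))].\]
An anti-strategy is a continuous $\varphi:\C\rightarrow\plays$ such that $\forall\tau\in\C[\varphi|\tau\in_{II}\tau]$.

\end{document}
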